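# The internal model principle for nonlinear plants: necessary and sufficient conditions for exact robust regulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the local structurally stable regulation problem for nonlinear multivariable plants with a relative degree, without restricting the nonlinear terms. A regulator exists if and only if the linearization has no transmission zero on the closure of the group generated by the exosystem's frequencies. One explicit linear regulator then works, whether or not the plant is minimum phase. Its internal model is the translation flow on functions on the exosystem's torus. The construction extends to steady states of any amplitude. We also construct a single regulator for all almost periodic exosystems, linear or nonlinear, which requires no knowledge of the exosystem. Finally, we settle the conjecture that finite-dimensional robust regulation is impossible. It holds for every plant if the regulator is Lipschitz, and fails if the regulator is only continuous.

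## 1. Previous results

Francis, Wonham and Davison [1, 2] showed that a stabilizable, detectable linear plant can be regulated robustly if and only if no transmission zero is an eigenvalue of the exosystem. The regulator must contain one copy of the exosystem per error channel. Sontag [3] showed that nonlinear adaptation, with a relative degree and technical hypotheses, also forces an internal model. What model does a robust nonlinear regulator need, and when does such a regulator exist? The extension of the linear theorem is described as open in [4]. The best results I know are the following.

* **Structured uncertainty.** Isidori and Byrnes [5] solved the nominal local problem. Structurally stable designs require the steady-state inputs to be generated by a finite-dimensional system, as happens when they are polynomials of bounded degree [6, 7].
* **Impossibility.** Bin, Astolfi, Marconi and Praly [8] conjectured that, in a general nonlinear context, finite-dimensional regulators cannot achieve asymptotic regulation robustly. The paper [4] proves this for an example, with smooth regulators and $C^0$ perturbations. Zha and Zhang [9] give an obstruction for linear internal models of linear time-varying plants.
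* **Infinite-dimensional regulators.** Astolfi, Praly and Marconi [10] obtain exact robust regulation for *periodic* signals and *minimum-phase* plants in normal form, using infinitely many oscillators. The note [11], of which I have seen only the abstract, proposes such models for quasi-periodic signals. For linear plants with infinite-dimensional exosystems, see [12].
* **Unknown exosystems.** Exact results cover finitely many unknown harmonics, for example for minimum-phase nonlinear plants [13] and for linear plants [14].

## 2. Results

Consider smooth systems
$$\dot x=f(x,u,w),\qquad e=h(x,w),\qquad \dot w=S(w),$$
with $x\in\mathbb R^n$, $u\in\mathbb R^m$ and $e\in\mathbb R^p$. Put $h_0=h$ and $h_{j+1}=\partial_xh_j\,f+\partial_wh_j\,S$. The plant has *order* $r\ge1$ if $h_0,\dots,h_{r-1}$ do not depend on $u$. Every plant has order 1. With $\Delta=d/dt+1$, a plant of order $r$ satisfies
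$$\Delta^re=g(x,u,w),\qquad g=\sum_{j=0}^r\binom rjh_j .$$

Fix a stabilizable, detectable triple $(A,B,C)$ of relative degree $r$. This means that $CA^jB=0$ for $j<r-1$ and $\operatorname{rank}CA^{r-1}B=p$.

Let $\mathcal N_\varepsilon$ be the set of **all** plants of order $r$ with $f(0)=0$ and $h(0)=0$ whose Jacobians $(\partial_xf,\partial_uf,\partial_xh)(0)$ are within $\varepsilon$ of $(A,B,C)$. In the generic case $\operatorname{rank}CB=p$, the nonlinear terms and the dependence on $w$ are completely arbitrary.

A *regulator* is any causal rule that produces $u$ from $e$ and gives unique closed-loop solutions. It is *structurally stable* if there is $\varepsilon>0$ with the following property. For each plant in $\mathcal N_\varepsilon$ there are $\delta,\gamma>0$ such that $|x(0)|+|w(0)|<\delta$ implies
$$\sup_{t\ge0}(|x|+|u|)\le\gamma(|x(0)|+|w(0)|),\qquad e(t)\to0. \tag{1}$$

The nonresonance condition at $\lambda\in\mathbb R$ is
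$$\operatorname{rank}\begin{pmatrix}A-i\lambda&B\\C&0\end{pmatrix}=n+p. \tag{2}$$

**Theorem 1 (nonlinear Francis–Wonham theorem).** *Let the exosystem be $\dot w=Sw$, with $S$ skew-symmetric. Let $\Lambda$ be the additive group generated by the numbers $\lambda$ with $i\lambda\in\operatorname{spec}S$. The following are equivalent.*

1. *A structurally stable regulator exists.*
2. *Condition (2) holds for every $\lambda$ in the closure $\overline\Lambda$.*
3. *There is a structurally stable linear time-invariant regulator on a Hilbert space, whose state also obeys the bound in (1).*

The regulator is explicit. After a preliminary stabilizing feedback, $A$ is Hurwitz. Write $\Lambda=\{k\cdot\omega:k\in\mathbb Z^d\}$ and $P(s)=C(s-A)^{-1}B$, and fix an integer $\sigma>r+d/2$. The regulator, started at zero, is
$$
\begin{aligned}
\dot{\hat x}&=A\hat x+Bu,\qquad\quad u=-\sum_kP(ik\cdot\omega)^+\zeta_k,\\
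\dot\zeta_k&=i(k\cdot\omega)\zeta_k+(1+|k|^2)^{-\sigma}\Big(e-C\hat x-\sum_l\zeta_l\Big),
\end{aligned}\tag{3}
$$
where $+$ denotes the Moore–Penrose inverse. No Diophantine condition on $\omega$ is needed.

The observer-and-feedforward structure of (3) is classical. The difficulty is to show that it tolerates nonlinearities. Its poles may be dense in the imaginary axis, so perturbation arguments based on exponential stability are unavailable. Unstable zeros also exclude high-gain feedback. Section 3 provides a gain estimate that replaces both tools.

For large signals, take the exosystem to be $\dot\theta=\omega$ on $\mathbb T^d$. The *regulator equations* are
$$\omega\cdot\nabla\pi=f(\pi,\kappa,\theta),\qquad h(\pi,\theta)=0. \tag{4}$$

**Theorem 2 (any amplitude).** *Let a nominal plant of order $r$, with $m=p$, have a smooth solution $(\pi,\kappa)$ of (4). Let $A,B,C,G,D$ be the functions $\partial_xf,\partial_uf,\partial_xh,\partial_xg,\partial_ug$ along this solution. Assume that $D$ is invertible and that, uniformly over the flow on $\mathbb T^d$, $A$ is exponentially stable and $A-BD^{-1}G$ has an exponential dichotomy.*

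*Then there is one error-feedback regulator, with state $(\hat\theta,\hat x,\zeta)$, that gives bounded solutions and $e\to0$ for every plant of order $r$ sufficiently $C^{\sigma+r+1}$-close to the nominal one on a fixed neighbourhood of the graph of $(\pi,\kappa)$. This holds whenever $\hat\theta-\theta$, $x-\pi(\theta)$, $\hat x$ and $\zeta$ are initially small.*

The dichotomy expresses hyperbolicity of the zero dynamics, which need not be stable.

Next we drop all knowledge of the exosystem. Call a compact invariant set $\Omega$ of its flow $\phi_t$ *doubly recurrent* if, for all $w,w'\in\Omega$, there are $t_i\to-\infty$ with $(\phi_{t_i}w,\phi_{t_i}w')\to(w,w')$. The closure of any almost periodic orbit is doubly recurrent. So is any distal compact invariant set [15].

**Theorem 3 (unknown nonlinear exosystem).** *Suppose (2) holds for all $\lambda\in\mathbb R$. There are $\varepsilon>0$ and one regulator, depending only on $(A,B,C)$, with the following property.*

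*For every smooth exosystem with $S(0)=0$, of any dimension, and every plant in $\mathcal N_\varepsilon$, there are $\delta,\gamma>0$ such that the following holds. If $w(0)$ lies in a doubly recurrent set $\Omega$ and $I:=|x(0)|+\max_\Omega|w|<\delta$, then $\sup(|x|+|u|)\le\gamma I$ and $e\to0$.*

By Theorem 1, the rank hypothesis is also necessary. Section 5 shows that Poisson stability alone, the hypothesis used in [3], does not make a disturbance rejectable.

The next theorem shows that a Lipschitz internal model must be infinite-dimensional. It assumes no relative degree, stability or equilibrium.

**Theorem 4 (necessity).** *Take any smooth plant and exosystem, and a trajectory $w(t)$ with $w(t_i)\to w(0)$ for some $t_i\to\infty$. Take any locally Lipschitz regulator*
$$\dot\xi=\Phi(\xi,e,x,w),\qquad u=H(\xi,e,x,w),\qquad \xi\in\mathbb R^N .$$
*For smooth $\psi$, call the signal $\psi(w(\cdot))$ rejected if, with $h$ replaced by $h+\psi(w)$, at least one closed-loop solution has $(x,\xi)$ bounded and $e\to0$.*

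*In any finite-dimensional space of such signals, the rejected ones form a set of Hausdorff dimension at most $n+N$. If $w(\cdot)$ is not constant, then almost every polynomial $\psi$ of degree at most $n+N+1$ with $\psi(0)=0$ is not rejected.*

Thus the conjecture of [8] holds for every plant, under arbitrarily small polynomial perturbations, even if $x$ and $w$ are measured. It becomes false if the regulator's output map is only continuous.

Call a plant *contracting* if $h$ is globally Lipschitz in $x$ and there are $L,\alpha>0$ such that any two solutions with the same exogenous signal satisfy, for $t\ge t_0$,
$$|x-x'|(t)\le Le^{-\alpha(t-t_0)}|x-x'|(t_0)+L\int_{t_0}^te^{-\alpha(t-s)}|u-u'|(s)\,ds. \tag{5}$$

**Theorem 5 (sharpness).** *Fix $\omega\in\mathbb R^d$ and $m$. There are a locally Lipschitz $\Psi$ and a continuous $H$ such that the regulator*
$$\dot{\hat\theta}=\omega,\qquad\dot\tau=\Psi(\tau,|e|),\qquad u=H(\hat\theta,\tau),\qquad(\hat\theta,\tau)\in\mathbb T^d\times[1,\infty),$$
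*has the following property. For every contracting plant for which (4) has a $C^1$ solution, every closed-loop solution, from any initial state, is bounded and has $e\to0$.*

## 3. The gain estimate

Let $H^\sigma$ be the Sobolev space of real vector functions on $\mathbb T^d$, with norm $\|\eta\|^2=\sum_k(1+|k|^2)^\sigma|\eta_k|^2$. Put
$$J=\omega\cdot\nabla,\qquad K=J+1,\qquad E\eta=\eta(0).$$
The operator $J$ is skew-adjoint and generates translation by $\omega t$. The Fourier coefficients of $E^*v$ are $(1+|k|^2)^{-\sigma}v$. Since $\sigma>r+d/2$, the operators $K^jE^*$ are bounded for $j\le r$.

The state $\zeta$ lives in $\mathcal Z=K^{-r}H^\sigma$, with norm $\|K^r\zeta\|$. We write $\|\cdot\|_2$ for the $L^2(0,T)$ norm. Constants $c$ never depend on $T$.

**Lemma 6.** *Let $\rho\in C^r[0,T]$. Let $\zeta$ be a mild solution in $\mathcal Z$ of*
$$\dot\zeta=J\zeta+E^*\mu,\qquad\mu=\rho-E\zeta .$$
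*Put $\eta=K^r\zeta$ and $q=\Delta^r\rho$. Then*
$$\sup_{[0,T]}\|\eta\|+\|E\eta\|_2+\|\mu\|_2\le c\Big(\|\eta(0)\|+\sum_{j<r}|\rho^{(j)}(0)|+\|q\|_2\Big).$$

*Proof.* For $j<r$, the function $K^j\zeta$ is $C^1$ in $H^\sigma$, and $\Delta K^j\zeta=K^{j+1}\zeta+K^jE^*\mu$. By induction, $\zeta$ and $\mu$ are $C^r$, and
$$\Delta^j\zeta=K^j\zeta+\sum_{i<j}K^{j-1-i}E^*\Delta^i\mu\qquad(j\le r). \tag{6}$$
Let $M$ be the bracket in the statement. Applying (6) recursively at $t=0$ bounds $\Delta^r\zeta(0)$ and $\Delta^i\mu(0)$, $i<r$, by $cM$.

Put $\chi=\Delta^r\zeta$ and $\nu=\Delta^r\mu=q-E\chi$. The equation $\dot\chi=J\chi+E^*\nu$ holds for each Fourier coefficient. Summing the resulting energy identities gives
$$\|\chi(t)\|^2+\int_0^t(|E\chi|^2+|\nu|^2)=\|\chi(0)\|^2+\int_0^t|q|^2 .$$
So $\sup\|\chi\|$, $\|E\chi\|_2$ and $\|\nu\|_2$ are at most $cM$. The equation $\Delta^r\mu=\nu$ is a stable ODE, so each $\Delta^i\mu$ with $i<r$ is bounded by $cM$ in $L^2$ and in $L^\infty$. Now use (6) with $j=r$. ∎

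Lemma 6 is a passivity estimate. The main point is that it survives inversion of the plant, even when the inverse is unstable.

Consider a nominal plant of order $r$ over $\dot\theta=\omega$, with $f(0,0,\theta)=0$ and $h(0,\theta)=0$. Let $A,B,C,G,D$ be its Jacobians at $x=0$, $u=0$. Linearizing the recursion for $h_j$ shows that solutions of $\dot{\hat x}=A\hat x+Bu$ satisfy
$$\Delta^r(C\hat x)=G\hat x+Du, \tag{7}$$
and that the derivatives of $C\hat x$ of order less than $r$ are linear in $\hat x$ and do not involve $u$.

In each of the following cases, $\mathcal Q=D+G(J-A)^{-1}B$ has a bounded right inverse $\mathcal R$ on $H^\sigma$.

**Case (a).** The matrices are constant, $A$ is Hurwitz, $\operatorname{rank}D=p$, and (2) holds on the closure of $\{k\cdot\omega\}$. Put
$$Q(s)=(s+1)^rP(s)=D+G(s-A)^{-1}B,\qquad R(s)=Q(-s)^T\big(Q(s)Q(-s)^T\big)^{-1}.$$
The rational matrix $R$ is proper and has no pole on $\operatorname{spec}J$. Take $\mathcal R=R(J)$.

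**Case (b).** The hypotheses of Theorem 2 hold. Put $Z=A-BD^{-1}G$. Integration against the Green function of the dichotomy inverts $J-Z$ on $L^2(\mathbb T^d)$. If $(J-Z)\xi=\varphi$, difference quotients in $\theta$ satisfy
$$(J-Z)\delta_v\xi=\delta_v\varphi+(\delta_vZ)\,\xi(\cdot+v).$$
By induction, the inverse is bounded on every $H^j$. The same holds for $J-A$. Take
$$\mathcal G=(J-Z)^{-1}BD^{-1},\qquad\mathcal R=D^{-1}(1-G\mathcal G).$$
Then $(J-A)\mathcal G=B\mathcal R$, so $\mathcal Q\mathcal R=1$.

In both cases define the uniformly bounded, strongly continuous readout
$$F(\theta)\eta=\big(\mathcal R[\eta(\cdot-\theta)]\big)(\theta).$$
In case (a) it equals $ER(J)$ and does not depend on $\theta$.

**Lemma 7.** *Let $\dot\eta=J\eta+b\mu$, where $b=K^rE^*$ and $\mu$ is continuous. Put $M=\sup_{[0,T]}\|\eta\|$. Then*
$$\|F(\theta)\eta\|_2\le c(M+\|E\eta\|_2+\|\mu\|_2).$$

*Proof. Case (a).* By partial fractions, it suffices to estimate $\xi_j=E(J-z)^{-j}\eta$ for $z\notin\operatorname{spec}J$. We have $\xi_0=E\eta$ and
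$$\dot\xi_j=z\xi_j+\xi_{j-1}+E(J-z)^{-j}b\mu. \tag{8}$$
For $s\in i\mathbb R$, write $\widehat y(s)=\int_0^Te^{-st}y(t)\,dt$. Let $2\delta=\operatorname{dist}(z,\operatorname{spec}J)$.

If $|s-z|>\delta$, transform (8) and divide by $s-z$. This gives
$$|\widehat\xi_j(s)|\le c\Big(\frac M{1+|s|}+|\widehat\xi_{j-1}(s)|+|\widehat\mu(s)|\Big).$$
If $|s-z|\le\delta$, the same bound follows from $\|(s-J)^{-1}\|\le1/\delta$ and
$$(s-J)\widehat\eta=\eta(0)-e^{-sT}\eta(T)+b\widehat\mu .$$
Plancherel's theorem and induction on $j$ finish this case.

*Case (b).* The function $\bar\eta(t)=\eta(t)(\cdot-\theta(t))$ is $C^1$ in $H^\sigma$, with $\|\dot{\bar\eta}\|\le c|\mu|$. Put $\xi(t)=(\mathcal G\bar\eta(t))(\theta(t))$. Then $|\xi|\le cM$ and
$$\dot\xi=Z\xi+BD^{-1}E\eta+(\mathcal G\dot{\bar\eta})(\theta).$$
Integrate the stable component forward from $0$ and the unstable component backward from $T$. Young's inequality gives $\|\xi\|_2\le c(M+\|E\eta\|_2+\|\mu\|_2)$. Finally, $F(\theta)\eta=D^{-1}(E\eta-G\xi)$. ∎

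## 4. Proofs of Theorems 1 and 2

**Proposition 8.** *In case (a) or (b), use the regulator*
$$\dot{\hat x}=A\hat x+Bu,\qquad\dot\zeta=J\zeta+E^*(e-C\hat x-E\zeta),\qquad u=-F(\theta)K^r\zeta. \tag{9}$$
*Fix a ball about $(x,u)=0$. There are $\varepsilon_0,c>0$ with the following property. Let $(f,h)$ have order $r$ and be $\varepsilon_0$-close to the nominal plant in $C^{\sigma+r+1}$ on this ball times $\mathbb T^d$. If $X=(x,\hat x,\zeta)$ has $\|X(0)\|<\varepsilon_0$, then $e\to0$ and*
$$\sup_{t\ge0}\|X\|\le c\big(\|X(0)\|+\|(f,g)(0,0,\cdot)\|\big).$$

*Proof.* Put $a_1=f-Ax-Bu$, $a_2=g-Gx-Du$ and $a=(a_1,a_2)$. For the nominal plant, $a$ vanishes to second order at $(x,u)=0$.

*Step 1: a zero-error solution.* Since $\sigma>d/2$, the space $H^\sigma$ is an algebra. The standard composition estimate gives $\|\varphi(y(\cdot),\cdot)\|\le c\|\varphi\|_{C^\sigma}$ for $y$ in a small ball of $H^\sigma$. Hence $(x,u)\mapsto a(x,u,\cdot)$ has Lipschitz constant at most $c(\varrho+\varepsilon_0)$ on the $H^\sigma$-ball of small radius $\varrho$. Its value at $0$ has norm at most $c\varepsilon_0$.

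For small $\varrho$ and then small $\varepsilon_0$, the map
$$(x,u)\mapsto\big((J-A)^{-1}(a_1-B\mathcal Rq),\,-\mathcal Rq\big),\qquad q=G(J-A)^{-1}a_1+a_2, \tag{10}$$
is therefore a contraction of this ball. Its fixed point $(x^\circ,u^\circ)$ and the corresponding $q^\circ$ have norms at most $c\|a(0,0,\cdot)\|$. They satisfy
$$Jx^\circ=f(x^\circ,u^\circ,\cdot),\qquad g(x^\circ,u^\circ,\cdot)=\mathcal Qu^\circ+q^\circ=0 .$$

Put $\hat x^\circ=(J-A)^{-1}Bu^\circ$, and let a star denote evaluation along $\theta(t)$. Then $(x^*,u^*)$ solves the plant equation on $\mathbb R$. Its error is bounded and satisfies $\Delta^re^*=0$, so $e^*=0$.

Put $\zeta^*(t)=(K^{-r}q^\circ)(\cdot+\theta(t))$. By (7), both $E\zeta^*$ and $-C\hat x^*$ are bounded solutions of $\Delta^ry=q^*$ on $\mathbb R$. They therefore coincide. Also $-F(\theta)K^r\zeta^*=u^*$. Thus $X^*=(x^*,\hat x^*,\zeta^*)$ solves the closed loop.

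*Step 2: convergence.* The closed loop is a locally Lipschitz perturbation of a strongly continuous group, so it has a unique maximal mild solution. The input is continuous, so $\rho=e-C\hat x$ is $C^r$.

Let tildes denote differences from the starred solution. Put $I=\|\tilde X(0)\|$ and $Y=\|\tilde x\|_2+\|\tilde u\|_2$. While $(x,u)$ and $(x^*,u^*)$ lie in a small Euclidean ball of radius $\varrho$, we have
$$|\tilde a|\le\varepsilon'(|\tilde x|+|\tilde u|),\qquad\varepsilon'=c(\varrho+\varepsilon_0).$$
With $z=x-\hat x$, equation (7) gives
$$\dot{\tilde z}=A\tilde z+\tilde a_1,\qquad\Delta^r\tilde\rho=G\tilde z+\tilde a_2 .$$
Hence $\|\Delta^r\tilde\rho\|_2\le c(I+\varepsilon'Y)$. For $j<r$, the derivative $\rho^{(j)}$ is a Lipschitz function of $(x,\hat x)$, so $|\tilde\rho^{(j)}(0)|\le cI$.

Apply Lemmas 6 and 7 to $\tilde\zeta$, and then use the stable equation $\dot{\tilde x}=A\tilde x+B\tilde u+\tilde a_1$. We obtain
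$$Y+\sup_{[0,T]}\|\tilde X\|\le c(I+\varepsilon'Y).$$
Choose $\varrho$ and $\varepsilon_0$ so that $c\varepsilon'\le1/2$. The left side is then at most $2cI$, for every such $T$. For small $\varepsilon_0$ the solution therefore never leaves the ball, and it exists for all time.

Both $\tilde x$ and $\dot{\tilde x}$ lie in $L^2(0,\infty)$. So $\tilde x\to0$, and $e\to0$. ∎

**Proof of Theorem 2.** Add a clock $\dot{\hat\theta}=\omega$. The difference $\theta-\hat\theta$ is a small constant. Expressed in terms of $\hat\theta$, the true plant is therefore still close to the nominal one. Translate $x$ by $\pi(\hat\theta)$ and $u$ by $\kappa(\hat\theta)$, and apply Proposition 8 in case (b). ∎

**Reduction to Hurwitz $A$.** Choose a linear stabilizer $\dot x_c=A_cx_c+B_ce$, $u=C_cx_c+v$. Perturb $A_c$ slightly so that it has no imaginary eigenvalue. The augmented plant, with input $v$, has the same order and relative degree. Row and column operations reduce its matrix (2) to the direct sum of the original matrix and $A_c-i\lambda$. So (2) is preserved.

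**Proof of Theorem 1.** Clearly 3 implies 1.

*2 implies 3.* Assume $A$ is Hurwitz. In case (a), regulator (9) is exactly (3), because $(1+i\lambda)^rR(i\lambda)=P(i\lambda)^+$.

Write $w(t)=W(\omega t)$, where $W$ is a trigonometric polynomial, linear in $w(0)$, with $JW=SW$. Given a plant in $\mathcal N_\varepsilon$, rescale it to
$$\beta^{-1}f(\beta x,\beta u,W(\theta)),\qquad\beta^{-1}h(\beta x,W(\theta)).$$
This plant has order $r$. On the unit ball, its $C^{\sigma+r+1}$ distance from $(Ax+Bu,Cx)$ is at most $c\varepsilon+O(\beta)+O(|w(0)|/\beta)$. Its functions $f$ and $g$ at $(x,u)=0$ are $O(|w(0)|/\beta)$ in $H^\sigma$.

Fix $\varepsilon$ with $c\varepsilon<\varepsilon_0/2$. For the given plant, choose $\beta$ small, and then $\delta$ much smaller than $\beta$. The regulator is linear, so it commutes with the rescaling. Proposition 8 gives (1) and the bound on the regulator's state.

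*1 implies 2.* Suppose (2) fails at $\lambda_0\in\overline\Lambda$. If $\lambda_0=0$, put $\lambda=0$. Otherwise take $\lambda\in\Lambda$ close to $\lambda_0$ and replace $A$ by $(\lambda/\lambda_0)A$. This change is arbitrarily small, preserves the relative degree, and makes (2) fail at $\lambda$.

So there are row vectors $(\alpha,\beta)\ne0$ with
$$\alpha(A-i\lambda)+\beta C=0,\qquad\alpha B=0 .$$
Here $\alpha\neq0$, because $C$ has rank $p$.

A product of linear eigenfunctions of $S$ gives a nonzero polynomial $\psi$ with $\psi(0)=0$ and $\psi(e^{tS}w)=e^{i\lambda t}\psi(w)$. If $\lambda=0$, take $\psi=|w|^2$ and $\alpha$ real. The plant
$$\dot x=Ax+Bu+\operatorname{Re}(\alpha^*\psi(w)),\qquad e=Cx$$
belongs to $\mathcal N_\varepsilon$. For every input,
$$\frac d{dt}\big(e^{-i\lambda t}\alpha x\big)=e^{-i\lambda t}\big(\alpha\operatorname{Re}(\alpha^*\psi(w))-\beta e\big).$$
If (1) holds, the left side has time average zero. The right side has average $\frac12|\alpha|^2\psi(w(0))$, or twice this if $\lambda=0$. That is nonzero for suitable arbitrarily small $w(0)$, a contradiction. ∎

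## 5. Proof of Theorem 3

The regulator learns its internal model. It enumerates finite dictionaries that map past observations to future inputs, and discards those that the data refute. The enumeration follows Gold [16]. The combination of accuracy levels follows Lepski [17].

Assume $A$ is Hurwitz. Now $R(s)$ has no imaginary pole. It acts on bounded signals on $\mathbb R$ as $R(\infty)$ plus convolution with a two-sided, exponentially decaying kernel. Let $\Gamma$ be $|R(\infty)|$ plus the $L^1$ norm of the kernel.

The regulator runs $\dot{\hat x}=A\hat x+Bu$ from zero and records $q=\Delta^r(e-C\hat x)$. Set $q=0$ at negative times. With $z$ and $a$ as before,
$$\dot z=Az+a_1,\qquad q=Gz+a_2. \tag{11}$$
On a ball about $(x,u,w)=0$, whose radius depends on the plant and exosystem, $a$ is $c\varepsilon$-Lipschitz in $(x,u)$. Here $c$ depends only on $(A,B,C)$.

### The regulator

Let $\mathcal Y=C([0,1];\mathbb R^m)$. At each integer time $j$, the regulator tries to predict
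$$y_j=-(Rq)(j+\cdot)\in\mathcal Y,$$
with one-sided limits at the endpoints. This target depends on the future of $q$. We describe the rule for $|q|\le1$. If this bound ever fails, the regulator outputs zero from the next integer time on.

A *dictionary* $\mathcal D$ consists of an integer $\ell\ge1$ and a finite nonempty list of pairs (key, value) of vector polynomials with rational coefficients. Keys are functions on $[-\ell,0)$, and values lie in $\mathcal Y$. The prediction $\mathcal D_j$ is the value of the first key nearest to $q(j+\cdot)$ in the supremum norm.

Enumerate all pairs $(\mathcal D,j_0)$ with $j_0\in\mathbb N$. Such a pair is *true at level $i$* if $\|\mathcal D_{j'}-y_{j'}\|\le2^{-i}$ for all $j'\ge j_0$. It is *refuted at level $i$ by time $j$* if, for some $j'\in[j_0,j)$, this inequality fails for every continuation of the recorded $q$ that is bounded by 1. A true pair is never refuted. A false pair is eventually refuted, because the kernel of $R$ is integrable.

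At time $j$ the regulator does the following.

1. For $0\le i\le j$, let $p_i$ be the prediction of the first pair not refuted at level $i$.
2. Take the largest $i\le j$ such that $\|p_l-p_i\|\le2^{1-l}$ for all $l\le i$.
3. On $[j,j+1)$, apply $p_i$, projected pointwise onto the ball of radius $\Gamma\sup_{t<j}|q(t)|$.

### Boundedness

Step 3 gives $\sup_{[0,T]}|u|\le\Gamma\sup_{[0,T]}|q|$. By (11) and the stability of $A$, while the solution stays in the ball,
$$\sup(|x|+|u|+|q|)\le O(I)+c\varepsilon\sup(|x|+|u|).$$
For small $\varepsilon$, the left side is $O(I)$. For small $I$ the solution therefore stays in the ball, since step 3 also controls the jumps of $u$. We may assume that $\sup|q|<\min(1,1/\Gamma)$.

### Comparison with the best dictionary

Let $\beta=\inf_{\mathcal D}\limsup_j\|\mathcal D_j-y_j\|$. The zero dictionary shows that $\beta<1$.

Fix $i\ge0$ with $2^{-i}>\beta$. At each level $l\le i$, the first unrefuted pair is eventually a fixed true pair. So eventually $\|p_l-y_j\|\le2^{-l}$ for all $l\le i$. Level $i$ then passes the test in step 2, and the selected prediction is within $3\cdot2^{-i}$ of $y_j$.

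The projection in step 3 is nonexpansive, and its radius tends to $\Gamma\sup|q|\ge\|y_j\|$. Optimizing over $i$ gives
$$\limsup_{t\to\infty}|u+Rq|\le6\beta. \tag{12}$$

### Good dictionaries exist

Interpret (10) on $C(\Omega)$, with $(J-A)^{-1}$ and $R$ acting by convolution along orbits. It is again a contraction of a small ball. This gives continuous functions $x^\circ,u^\circ,q^\circ$ on $\Omega$ with $u^\circ=-Rq^\circ$. As in Proposition 8, their values $x^*,u^*$ along $w(t)$ solve the plant equation with zero error, and $q^*$ satisfies (11) for this solution. Put
$$\nu=\limsup_{t\to\infty}|q-q^*|.$$
Then
$$\limsup_{t\to\infty}|Rq+u^*|\le\Gamma\nu. \tag{13}$$

For $w,w'\in\Omega$, define $U(w)\in\mathcal Y$ and $d_\ell$ by
$$U(w)(t)=u^\circ(\phi_tw),\qquad d_\ell(w,w')=\sup_{-\ell\le t\le0}|q^\circ(\phi_tw)-q^\circ(\phi_tw')|.$$
By double recurrence, the supremum of this difference over $t\in\mathbb R$ equals its supremum over $t\le0$. Hence $\|U(w)-U(w')\|\le\Gamma\sup_\ell d_\ell(w,w')$.

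Fix $\iota>0$. The open sets on which
$$\|U(w)-U(w')\|<\Gamma d_\ell(w,w')+\iota \tag{14}$$
increase with $\ell$ and cover the compact set $\Omega\times\Omega$. So (14) holds everywhere for some $\ell$.

Take a finite $\iota$-net of $\Omega$ for $d_\ell$. For each net point $w'$, choose a key within $\iota$ of $t\mapsto q^\circ(\phi_tw')$ and a value within $\iota$ of $U(w')$. This defines a dictionary.

For large $j$, the nearest key is within $\nu+3\iota$ of the recorded window. Its net point $w'$ therefore satisfies $d_\ell(w(j),w')\le2\nu+5\iota$. By (14),
$$\|\mathcal D_j-U(w(j))\|\le\Gamma(2\nu+5\iota)+2\iota .$$
Using (13) and letting $\iota\to0$ gives $\beta\le3\Gamma\nu$.

### Conclusion

By (12) and (13), $\limsup|u-u^*|\le19\Gamma\nu$. For small $\varepsilon$, the stable difference equations for $x$ and $z$ give
$$\limsup|x-x^*|\le c\limsup|u-u^*|,\qquad\nu\le c\varepsilon\limsup|u-u^*|.$$
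Choose $\varepsilon$ with $19c\Gamma\varepsilon<1$. Then $\nu=0$. Hence $u-u^*\to0$, $x-x^*\to0$ and $e\to0$. ∎

### Poisson stability is not enough

Take an infinite minimal binary subshift. Its suspension is a minimal, hence Poisson stable, set inside a smooth suspended horseshoe. There is a smooth $\psi$ with $\psi(w(t))=\sum_jb_j\varphi(t-j)$, where $(b_j)$ is the symbol sequence and $\varphi\ge0$ is an arbitrarily small nonzero bump in $(0,1)$.

Take a stable scalar linear plant with a zero at $s=2$, and let $e=Cx+\psi(w)$. Some row vector $\alpha$ satisfies $\frac d{dt}\alpha x=2\alpha x+\psi(w)-e$ for every input. If $x$ is bounded and $e\to0$, then for a constant $c_0>0$,
$$-\alpha x(j)/c_0=b_j+\sum_{i\ge1}e^{-2i}b_{j+i}+o(1).$$
The sum is less than $1/4$. So for large $j$, $b_j$ is the integer nearest to the left side.

For a fixed regulator and initial state, $x(j)$ depends only on $b_0,\dots,b_{j-1}$. Each regulated sequence $(b_j)_{j\ge0}$ is therefore determined by a finite prefix. Any causal regulator thus handles only countably many of the uncountably many sequences.

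## 6. Finite-dimensional regulators

**Proof of Theorem 4.** We start with the limit-set argument of [3, Lemma 3.1]. Suppose $\psi(w(\cdot))$ is rejected. Along a subsequence of the $t_i$, the state $(x,\xi)(t_i)$ converges to some $X_0\in\mathbb R^{n+N}$.

The closed-loop solution from $(X_0,w(0))$ is a locally uniform limit of time shifts of the original solution. It therefore exists for all $t\ge0$ and has $e\equiv0$. So it solves
$$\dot x=f(x,H(\xi,0,x,w),w),\qquad\dot\xi=\Phi(\xi,0,x,w), \tag{15}$$
and it satisfies
$$\psi(w(t))=-h(x(t),w(t)).$$
System (15) does not depend on $\psi$. It is thus an internal model of *every* rejected function of the exosystem.

Let $V$ be a finite-dimensional space of signals. Choose times $s_1,\dots,s_l\ge0$ at which evaluation is injective on $V$. The map
$$X_0\mapsto\big(-h(x(s_j),w(s_j))\big)_{j\le l}$$
defined by (15) is locally Lipschitz on an open subset of $\mathbb R^{n+N}$. Its image has Hausdorff dimension at most $n+N$, and it contains the evaluations of all rejected signals. This proves the first assertion.

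If a coordinate $w_1(t)$ is not constant, the signals $w_1,\dots,w_1^{n+N+1}$ are linearly independent. The polynomials in the statement therefore map linearly onto a signal space of dimension greater than $n+N$. The rejected signals form a null set there, and so does their preimage. ∎

**Corollary 9.** *Under the equivalent conditions of Theorem 1, a finite-dimensional, locally Lipschitz, structurally stable regulator with bounded state exists if and only if $S=0$.*

*Proof.* If $S=0$, then $d=0$ and (3) is finite-dimensional. Otherwise choose $w_0$ with $Sw_0\neq0$, and apply Theorem 4 to the linear nominal plant and each initial condition $w_0/j$, $j\ge1$. A countable union of null sets is null, so one polynomial $\psi$ fails for all $j$. The corresponding plant belongs to every $\mathcal N_\varepsilon$. ∎

**Proof of Theorem 5.** The construction is inspired by Mårtensson's dense search [18], but follows a space-filling curve through the possible inputs.

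Let $\mathcal C_j$ be the set of maps $\mathbb T^d\to\mathbb R^m$ with supremum norm and Lipschitz constant at most $j$. It is compact and convex in $C(\mathbb T^d)$. By the Hahn–Mazurkiewicz theorem, it is a continuous image of an interval. So there is a continuous curve $\gamma:[1,\infty)\to C(\mathbb T^d)$ with
$$\gamma(j)=0,\qquad\gamma([j,j+1])=\gamma([j+\tfrac12,j+1])=\mathcal C_j .$$
Put $H(\hat\theta,\tau)=\gamma(\tau)(\hat\theta)$.

By uniform continuity, there are nondecreasing functions $\psi_j(a)$, positive for $a>0$, such that $\psi_j(a)\le\min(1,a/j^2)$ and
$$\tau,\tau'\in[j,j+1],\ \ |\tau-\tau'|\le\psi_j(a)\ \Longrightarrow\ \|\gamma(\tau)-\gamma(\tau')\|_\infty\le a/j. \tag{16}$$
Replacing $\psi_j(a)$ by $\int_0^{\min(a,1)}\psi_j$ and taking successive minima, we may assume that they are Lipschitz and that $\psi_{j+1}\le\psi_j$. Define $\Psi(j,a)=\psi_j(a)$, and interpolate linearly in $\tau$.

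Since $0\le\dot\tau\le1$, inequality (5) shows that solutions exist for all time. Shift $\kappa$ by the constant phase difference, so that $\kappa(\hat\theta(t))$ is the zero-error input. Below, constants $c$ may depend on the plant and the initial state, but not on $j$.

Suppose $\tau$ is unbounded. For large $j$, let $t_0$ be a time at which $\tau=j$. Let $t_1$ be a time at which $\tau\in[j+\frac12,j+1]$ and $\gamma(\tau)=\kappa$. Before $t_0$ we have $|u|\le j$, so $|x-\pi(\theta)|(t_0)\le cj$. Put
$$M=\max_{[t_0,t_1]}e^{-\alpha(t_1-t)/2}|e(t)|.$$
For $s\in[t_0,t_1]$, apply (16) on successive unit intervals of $[s,t_1]$ and sum. This gives
$$\|\gamma(\tau(s))-\kappa\|_\infty\le\frac{cM}je^{\alpha(t_1-s)/2}.$$
Substitution in (5) yields
$$M\le cj\,e^{-\alpha(t_1-t_0)/2}+cM/j .$$
For large $j$, it follows that $|e(t)|\le2cj\,e^{-\alpha(t-t_0)/2}$ on $[t_0,t_1]$. Therefore
$$\tfrac12\le\tau(t_1)-\tau(t_0)\le j^{-2}\int_{t_0}^{t_1}|e|\le\frac{4c}{\alpha j},$$
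which is false for large $j$.

So $\tau$ is bounded. Then $u$ and $x$ are bounded, $e$ is uniformly continuous, and $\int_0^\infty\psi_j(|e|)\,dt<\infty$ for some $j$. Hence $e\to0$. ∎

A stable linear plant satisfying (2) on $\mathbb R$ is contracting. For it, (4) is solvable under every output perturbation that is polynomial in a quasi-periodic state $w=e^{tS}w(0)$. The regulator of Theorem 5 rejects all of these perturbations. So "locally Lipschitz" cannot be replaced by "continuous" in Theorem 4, even for non-minimum-phase plants.

## 7. Scope

Theorems 1–3 are local in the initial state, as is the classical nonlinear problem. Theorems 4 and 5 are global. For $r>1$, perturbations must preserve the order of the plant. No robustness to delays or persistent measurement noise is claimed.

Theorems 3 and 5 are existence results rather than practical designs. The regulator of Theorem 3 has unbounded memory and uses derivatives of the past error. Double recurrence is shown to be sufficient, and is not claimed to be necessary.

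## References

1. B. A. Francis, W. M. Wonham, The internal model principle of control theory, *Automatica* 12 (1976).
2. E. J. Davison, The robust control of a servomechanism problem for linear time-invariant multivariable systems, *IEEE Trans. Automat. Control* 21 (1976).
3. E. D. Sontag, Adaptation implies internal model, arXiv preprint (2002).
4. M. Bin, D. Astolfi, L. Marconi, About robustness of control systems embedding an internal model, *IEEE Trans. Automat. Control* 68 (2023); arXiv:2010.08794.
5. A. Isidori, C. I. Byrnes, Output regulation of nonlinear systems, *IEEE Trans. Automat. Control* 35 (1990).
6. C. I. Byrnes, F. Delli Priscoli, A. Isidori, W. Kang, Structurally stable output regulation of nonlinear systems, *Automatica* 33 (1997).
7. J. Huang, *Nonlinear Output Regulation: Theory and Applications*, SIAM, 2004.
8. M. Bin, D. Astolfi, L. Marconi, L. Praly, About robustness of internal model-based control for linear and nonlinear systems, *Proc. 57th IEEE CDC* (2018), 5397–5402.
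9. J. Zha, Z. Zhang, Robust output regulation of uncertain linear time-varying systems, arXiv:2601.17464.
10. D. Astolfi, L. Praly, L. Marconi, Nonlinear robust periodic output regulation of minimum phase systems, arXiv:2109.06504.
11. Infinite-dimensional internal models for nonlinear robust output regulation, HAL hal-04007322.
12. L. Paunonen, Robust controllers for regular linear systems with infinite-dimensional exosystems, arXiv:1604.01501.
13. A. Isidori, L. Marconi, L. Praly, Robust design of nonlinear internal models without adaptation, *Automatica* 48 (2012).
14. M. Bin, L. Marconi, A. R. Teel, Adaptive output regulation for linear systems via discrete-time identifiers, *Automatica* 105 (2019).
15. J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.
16. E. M. Gold, Language identification in the limit, *Information and Control* 10 (1967).
17. O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, *Theory Probab. Appl.* 35 (1990).
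18. B. Mårtensson, The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization, *Systems Control Lett.* 6 (1985).
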